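\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
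\DeclareMathOperator{\cone}{cone}

\title[The universal $\bbP$-functor of a generalised Kummer variety]{The universal $\bbP$-functor of a generalised Kummer variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meachan's theorem that the universal ideal sheaf of a generalised Kummer variety of dimension at least four induces a $\bbP$-functor, and hence a non-standard derived autoequivalence. The monad and its multiplication are read off from two exact triangles. Neither the derived McKay correspondence nor the doubly nested Hilbert scheme is needed.
\end{abstract}

\maketitle

\section*{Introduction}
The bounded derived category $\cD(X)$ of a smooth complex projective variety always has the \emph{standard} autoequivalences, which are composed of automorphisms, line bundle twists and shifts. When $\omega_X$ is trivial there are often more, such as the spherical twists of Seidel and Thomas \cite{ST} and the twists of Huybrechts and Thomas \cite{HT} around $\bbP^n$-objects. Addington \cite{Add} extended the latter construction to $\bbP^n$-functors, and showed that the universal ideal sheaf of a Hilbert scheme of points on a K3 surface induces one. Meachan \cite[Theorem 4.1]{Mea} then proved the corresponding theorem for generalised Kummer varieties.

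The problem is to compute the monad $RF$, where $F$ is the functor induced by the universal ideal sheaf and $R$ is its right adjoint. The proofs known to us all use the structure sequence of the universal subscheme twice, to get triangles $F\to F'\to F''$ and $R''\to R'\to R$. They compute the four compositions $R'F'$, $R'F''$, $R''F'$, $R''F''$, determine the maps between them, cancel terms in a $3\times3$ diagram, and then recover the multiplication.

Meachan's first proof \cite[\S4]{Mea} follows Addington. It computes $R''F''$ on the doubly nested Hilbert scheme, splits extensions by means of the involution $-1$, and refers to \cite[\S2.5]{Add} for the multiplication. His second proof \cite[\S6]{Mea} rests on the equivalence of Bridgeland--King--Reid \cite{BKR} and Haiman \cite{Hai}, and on work of Scala \cite{Sca} and Krug \cite{Kru14} on tautological sheaves. Krug and Meachan \cite{KM} later proved a version in families. Their calculation is streamlined by \cite{Kru18}, but it still uses that equivalence and all four compositions.

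The purpose of this article is to show that the structure sequence need only be used once. Then $R''F''$ never appears, the only map to be determined is a scalar, and the splitting and the multiplication both follow formally.

\subsection*{Summary of main results}
Let $A$ be an abelian surface, $m:A^{[n+1]}\to A$ the summation map and $K_n:=m^{-1}(0)$ the generalised Kummer variety. Write $F_K:\cD(A)\to\cD(K_n)$ for the Fourier--Mukai functor whose kernel is the universal ideal sheaf, and $R_K$ for its right adjoint. We reprove the following

\begin{thm*}[\ref{kummer}]
For every $n>1$, the functor $F_K$ is a $\bbP^{n-1}$-functor with $H=[-2]$. Its twist
\[P_{F_K}:=\cone(\cone(F_KR_K[-2]\to F_KR_K)\to\id)\]
is a non-standard autoequivalence of $\cD(K_n)$.
\end{thm*}

We treat all the fibres of $m$ together. The kernel of $R_KF_K$ is then the restriction to $A\times A\times\{0\}$ of an object $\cG[2]\in\cD(A^3)$. The conjugate $\sigma$ of the symplectic form acts on its cohomology sheaves, and the whole calculation is contained in

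\begin{thm*}[\ref{family}]
For $n>1$, we have $\cH^*(\cG[2])\simeq\cO_{\Delta\times A}\otimes\bbC[\sigma]/(\sigma^n)$ as sheaves of graded $\bbC[\sigma]$-modules.
\end{thm*}

To prove this, we write down two exact triangles
\[\cG\to\cO_{A^3}\to\cT\qquad\text{and}\qquad\cG'\to\cO_{A^3}\to\cT.\]
The first comes from the structure sequence. The second compares the two universal ideals on the nested Hilbert scheme $A^{[n,n+1]}$, and $\cG'$ visibly has the required cohomology. In both triangles the second arrow is an isomorphism on $\cH^0$, so $\cG[1]\simeq\tau_{\geq1}\cT\simeq\cG'[1]$.

To our knowledge this comparison is new, but its ingredients are not. The use of $A^{[n,n+1]}$ in this problem is due to Addington, and Lemma \ref{push} can be found in \cite[\S2.1]{Add}. Lemma \ref{albanese} is \cite[Lemma 5.1]{Mea}, and Lemma \ref{dual} is a family version of steps (3) and (5) of \cite[\S4]{Mea}. We include proofs of all three. The idea of splitting $RF$ by the action of $H^*(\cO)$, used in Lemma \ref{criterion}, appears in the work of Markman and Mehrotra \cite[Theorem 1.1]{MM}; compare also \cite[\S2.5]{Add}. The sequence behind our second triangle drives the K-theoretic recursion of Ellingsrud, G\"ottsche and Lehn \cite{EGL}, and Krug \cite{Kru23} uses a similar recursion to compute extension groups on Quot schemes of curves.

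Besides base change and Grothendieck duality, the proof quotes three results: Addington's general construction of $\bbP$-twists (Theorem \ref{twist}), the classical description of the nested Hilbert scheme (Proposition \ref{nested}) and Beauville's theorem that $K_n$ is irreducible symplectic (Theorem \ref{beauville}).

\medskip
\textbf{Conventions}: We work over $\bbC$. All functors are derived, including the dual $(-)^\vee$, and $\cH^*$ denotes the sum of the cohomology sheaves. Fourier--Mukai functors are identified with their kernels. In particular, units and counits are maps of kernels and satisfy the usual identities as such \cite{CW}. Projectivisations parametrise quotients.

\section{$\bbP$-functors}\label{defs}

\begin{dfn}[{\cite[Definition 3.1]{Add}}]\label{Pdef}
Let $X$ and $Y$ be smooth projective varieties. A Fourier--Mukai functor $F:\cD(X)\to\cD(Y)$, with adjoints $L\dashv F\dashv R$ and counit $\epsilon:FR\to\id$, is a \emph{$\bbP^d$-functor} if there is an autoequivalence $H$ of $\cD(X)$ such that:
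\begin{itemize}
\item[(i)] $RF\simeq\id\oplus H\oplus\cdots\oplus H^d$;
\item[(ii)] the composition $HRF\hookrightarrow RFRF\xrightarrow{R\epsilon F}RF$, viewed as a map
\[H\oplus\cdots\oplus H^{d+1}\to\id\oplus\cdots\oplus H^d,\]
has a matrix of the shape
\[\begin{pmatrix}*&*&\cdots&*&*\\1&*&\cdots&*&*\\0&1&\cdots&*&*\\ \vdots&\vdots&\ddots&\vdots&\vdots\\0&0&\cdots&1&*\end{pmatrix};\]
\item[(iii)] $R\simeq H^dL$.
\end{itemize}
\end{dfn}

\begin{thm}[{\cite[Theorem 3 and \S3]{Add}}]\label{twist}
For a $\bbP^d$-functor $F$, the double cone
\[P_F:=\cone(\cone(FHR\to FR)\to\id),\]
formed from $FHR\hookrightarrow FRFR\xrightarrow{\epsilon FR-FR\epsilon}FR$ and $\epsilon$, is an autoequivalence of $\cD(Y)$. It fixes the objects of $\ker R$ and satisfies $P_FF\simeq FH^{d+1}[2]$.
\end{thm}

We shall obtain (i) and (ii) together by keeping track of one cohomology class. Let $p:Y\to B$ be a morphism of smooth projective varieties and let $\sigma\in H^2(Y,\cO_Y)$. Tensoring with $\sigma:\cO_Y[-2]\to\cO_Y$ gives a natural map $\sigma:\cE[-2]\to\cE$ for every $\cE\in\cD(Y)$. This makes $\cH^*(p_*\cE)$ a sheaf of graded $\bbC[\sigma]$-modules, where $\deg\sigma=2$. The action has three elementary properties.
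\begin{itemize}
\item[(a)] The long exact sequence coming from a triangle in $\cD(Y)$ is $\sigma$-linear, by naturality.
\item[(b)] For $e:Y'\to Y$ and $\cE\in\cD(Y')$, the action of $\sigma$ on $\cH^*(p_*(e_*\cE))$ is the action of $e^*\sigma$ on $\cH^*((pe)_*\cE)$, by the projection formula.
\item[(c)] A class pulled back from $H^2(B,\cO_B)$ acts by zero, because it vanishes over every affine open subset of $B$.
\end{itemize}
Throughout, we write
\[C_k:=\bbC[\sigma]/(\sigma^k).\]

If $F:\cD(X)\to\cD(Y)$ has kernel $\cP$, then $RF$ has kernel
\begin{equation}\label{Q}
\cQ:=\pi_{12*}(\pi_{13}^*\cP\otimes\pi_{23}^*\cP^\vee\otimes\pi_2^*\omega_X)[\dim X],
\end{equation}
where the projections are those of $X\times X\times Y$. So a class $\sigma\in H^2(Y,\cO_Y)$ acts on $\cH^*(\cQ)$, and this action is the one induced by $t:=R\sigma F:RF[-2]\to RF$.

\begin{lem}\label{criterion}
Suppose that $\cH^*(\cQ)\simeq\cO_\Delta\otimes C_{d+1}$ as sheaves of graded $\bbC[\sigma]$-modules, for some $d\geq1$. Then $F$ satisfies conditions \textup{(i)} and \textup{(ii)} with $H=[-2]$.
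\end{lem}

\begin{proof}
The unit $\eta:\cO_\Delta\to\cQ$ is non-zero, since $\epsilon F\circ F\eta=\id_F$ and $F\neq0$. As $\cQ$ has no cohomology in negative degrees, we have $\Hom(\cO_\Delta,\cQ)=\Hom(\cO_\Delta,\cH^0(\cQ))\simeq\bbC$, and so $\eta$ is an isomorphism on $\cH^0$. By hypothesis, the map
\[\alpha_i:=t^i\circ\eta[-2i]:\cO_\Delta[-2i]\to\cQ\]
is then an isomorphism on $\cH^{2i}$ for $0\leq i\leq d$. Hence $(\alpha_0,\ldots,\alpha_d):\bigoplus_{i=0}^d\cO_\Delta[-2i]\to\cQ$ is an isomorphism, which is (i).

For this splitting, the map in (ii) is
\[R\epsilon F\circ R\sigma FRF\circ\eta RF[-2]=R\sigma F\circ(R\epsilon F\circ\eta RF)[-2]=t,\]
by the naturality of $\sigma$ and the identity $R\epsilon\circ\eta R=\id_R$. Since $t\circ\alpha_i[-2]=\alpha_{i+1}$, the first $d$ columns of its matrix have ones on the subdiagonal and zeros elsewhere.
\end{proof}

\section{Nested Hilbert Schemes}\label{nest}
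Let $\cZ_k\subset A\times A^{[k]}$ be the universal subscheme and $\cI_k$ its ideal sheaf; both are flat over $A^{[k]}$. For $k\geq1$, put
\[N:=A^{[k,k+1]}=\{(\zeta,\xi)\in A^{[k]}\times A^{[k+1]}\mid\zeta\subset\xi\}.\]
Let $f:N\to A^{[k]}$ and $g:N\to A^{[k+1]}$ be the projections, and let $q:N\to A$ send $(\zeta,\xi)$ to the support of $\cI_\zeta/\cI_\xi$. We combine these into maps
\begin{gather*}
\phi:=(q,f):N\to A\times A^{[k]},\qquad\psi:=(q,g):N\to A\times A^{[k+1]},\\
j:=(q,\id_N):N\hookrightarrow A\times N.
\end{gather*}

\begin{prop}[{\cite[\S\S2--3]{ES}, \cite[\S1]{EGL}}]\label{nested}
The variety $N$ is smooth and irreducible of dimension $2k+2$.
\begin{itemize}
\item[(i)] The map $\phi$ identifies $N$ with $\bbP(\cI_k)$. If $\cL$ is the tautological quotient line bundle, then there is an exact sequence on $A\times N$:
\begin{equation}\label{hecke}
0\to(\id_A\times g)^*\cI_{k+1}\to(\id_A\times f)^*\cI_k\to j_*\cL\to0.
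\end{equation}
\item[(ii)] The map $\psi$ has image $\cZ_{k+1}$ and identifies $N$ with $\bbP(\omega_{\cZ_{k+1}})$.
\end{itemize}
\end{prop}

\begin{lem}\label{push}
The natural maps $\cO_{A\times A^{[k]}}\to\phi_*\cO_N$ and $\cO_{\cZ_{k+1}}\to\psi_*\cO_N$ are isomorphisms, and $\phi_*\cL^{-1}\simeq\cO_{A\times A^{[k]}}$.
\end{lem}

\begin{proof}
Being a flat family of torsion free sheaves on a smooth surface, $\cI_k$ has a resolution $0\to U\to V\to\cI_k\to0$ by vector bundles of ranks $r$ and $r+1$. We have $\det U\simeq\det V$ because $\cZ_k$ has codimension two. Inside the $\bbP^r$-bundle $\bbP(V)$, the subscheme $N=\bbP(\cI_k)$ has codimension $r$ and is cut out by a section of $U^\vee(1)$. It therefore has a Koszul resolution, with $(\bigwedge^iU)(-i)$ in degree $-i$ for $0\leq i\leq r$. The bundles $\cO(-1),\ldots,\cO(-r)$ push forward to zero and $\cO(-r-1)$ pushes forward to $\det V^\vee[-r]$. This gives $\phi_*\cO_N\simeq\cO$ and $\phi_*\cL^{-1}\simeq\det U\otimes\det V^\vee\simeq\cO$.

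Now take such a resolution of $\cI_{k+1}$ instead. Up to a line bundle, $\omega_{\cZ_{k+1}}$ is the cokernel of $V^\vee\to U^\vee$. So $N$ is cut out of the $\bbP^{r-1}$-bundle $\bbP(U^\vee)$ by a section of $V(1)$, and it has codimension $r+1$ there. For $i\geq1$, the Koszul term $(\bigwedge^iV^\vee)(-i)[i]$ pushes forward to zero if $i<r$, and to a sheaf in degree $r-1-i<0$ if $i\geq r$. Thus the cone of $\cO\to\psi_*\cO_N$ lies in negative degrees, which means that $\psi_*\cO_N$ is a sheaf and a quotient of $\cO$. It is therefore the structure sheaf of the scheme-theoretic image of $\psi$. This image is $\cZ_{k+1}$, which is reduced because it is flat and generically \'etale over $A^{[k+1]}$.
\end{proof}

\section{The Albanese Map}\label{alb}
The summation map $m:A^{[k]}\to A$ satisfies $m(\xi+a)=m(\xi)+ka$ for $a\in A$. Hence it is smooth, and its fibres are the translates of $K_{k-1}$, of dimension $2k-2$.

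Fix $0\neq\sigma_1\in H^2(A,\cO_A)$. Define $\sigma_k\in H^2(A^{[k]},\cO)$ to be the pullback, along the Hilbert--Chow morphism, of
\[\sum_{i=1}^k\pi_i^*\sigma_1\in H^2(A^k,\cO)^{\mathfrak S_k}=H^2(S^kA,\cO).\]
This class is invariant under translations, and on $A^{[k,k+1]}$ it satisfies
\begin{equation}\label{additive}
g^*\sigma_{k+1}=q^*\sigma_1+f^*\sigma_k.
\end{equation}
Indeed, both sides are pulled back from classes on $A\times S^kA$, and these classes agree because they agree on $A^{k+1}$.

\begin{thm}[{\cite[Propositions 3, 5, 7 and Th\'eor\`eme 4]{Bea}}]\label{beauville}
The holomorphic two-form $\sum_i\pi_i^*\bar\sigma_1$ on $A^k$ induces a symplectic form on $A^{[k]}$. Its restriction to $K_{k-1}$ is symplectic and generates the algebra of holomorphic forms on $K_{k-1}$.
\end{thm}

In particular, $A^{[k]}$ and $K_{k-1}$ have trivial canonical bundles. The conjugate of the symplectic form is $\sigma_k$, as one sees by pulling back to a smooth projective variety dominating both $A^k$ and $A^{[k]}$ over $S^kA$. From now on, $\sigma$ acts through $\sigma_k$ on anything pushed forward from a product with $A^{[k]}$.

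\begin{lem}\label{albanese}
For $k\geq1$, we have $\cH^*(m_*\cO_{A^{[k]}})\simeq\cO_A\otimes C_k$, generated by the section $1$.
\end{lem}

\begin{proof}
By Theorem \ref{beauville}, Hodge symmetry and translation invariance, the classes $1,\sigma_k,\ldots,\sigma_k^{k-1}$ restrict to a basis of $H^*(\cO)$ on every fibre of $m$. By base change, the map $\bigoplus_{i=0}^{k-1}\cO_A[-2i]\to m_*\cO_{A^{[k]}}$ which they define is an isomorphism on every derived fibre, and so it is an isomorphism.
\end{proof}

\begin{lem}\label{dual}
Let $p_k:=\id_A\times m:A\times A^{[k]}\to A\times A$. If $k\geq2$ then $p_{k*}(\cI_k^\vee)\simeq\cO_{A\times A}$.
\end{lem}

\begin{proof}
On $N=A^{[k-1,k]}$ we have $p_k\circ\psi=\theta\circ p_{k-1}\circ\phi$, where $\theta$ is the automorphism $(x,s)\mapsto(x,s+x)$ of $A\times A$. Lemmas \ref{push} and \ref{albanese} give
\[\cH^*(p_{k*}\cO_{\cZ_k})\simeq\cH^*((p_k\psi)_*\cO_N)\simeq\theta_*\cH^*(p_{k-1*}\cO)\simeq\cO_{A\times A}\otimes C_{k-1}.\]
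These isomorphisms preserve the section $1$. They are $\sigma$-linear by (b), (c) and \eqref{additive}, since $q$ is the first component of $p_k\psi$. The restriction map $\cH^*(p_{k*}\cO)\to\cH^*(p_{k*}\cO_{\cZ_k})$ is $\sigma$-linear and preserves $1$, so it is the quotient map
\[\cO_{A\times A}\otimes C_k\to\cO_{A\times A}\otimes C_{k-1}.\]
Hence $p_{k*}\cI_k\simeq\cO_{A\times A}[2-2k]$. As $p_k$ is smooth of relative dimension $2k-2$ with trivial relative canonical bundle, Grothendieck duality yields
\[p_{k*}(\cI_k^\vee)\simeq(p_{k*}\cI_k)^\vee[2-2k]\simeq\cO_{A\times A}.\qedhere\]
\end{proof}

\section{Hilbert Schemes of Points on an Abelian Surface}\label{hilb}
Fix $n>1$ and put $N:=A^{[n,n+1]}$. Consider the commutative square
\[\xymatrix@C=3.5pc{
A\times N\ar[rr]^-{\Psi}\ar[d]_-{\Phi}&&A\times A\times A^{[n+1]}\ar[d]^-{\rho_{n+1}}\\
A\times A\times A^{[n]}\ar[r]^-{\rho_n}&A^3\ar[r]^-{\Theta}_-{\sim}&A^3
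}\]
whose maps are
\begin{align*}
\Psi(y,\nu)&:=(q(\nu),y,g(\nu)),&\rho_k(x,y,\xi)&:=(x,y,m(\xi)),\\
\Phi(y,\nu)&:=(q(\nu),y,f(\nu)),&\Theta(x,y,s)&:=(x,y,s+x).
\end{align*}
Let $h:A\times N\to A^3$ be the composition around either side. The maps $\Psi$ and $\Phi$ are just $\psi$ and $\phi$ with an extra parameter $y$, so Lemma \ref{push} applies to them.

On $A\times A\times A^{[k]}$, write $\cZ^x_k=\{x\in\xi\}$ and $\cZ_k^y=\{y\in\xi\}$ for the two pullbacks of $\cZ_k$, and $\cI_k^x$, $\cI_k^y$ for their ideal sheaves. Since $n>1$, Lemma \ref{dual} and flat base change give
\begin{equation}\label{middle}
\rho_{k*}\big((\cI_k^y)^\vee\big)\simeq\cO_{A^3}\qquad\text{for both }k=n\text{ and }k=n+1.
\end{equation}
We shall compute the first of the following two objects with the help of the second:
\[\cG:=\rho_{n+1*}\big(\cI^x_{n+1}\otimes(\cI_{n+1}^y)^\vee\big),\qquad\cT:=\rho_{n+1*}\big(\cO_{\cZ^x_{n+1}}\otimes(\cI_{n+1}^y)^\vee\big).\]

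\medskip
(\textbf{1}) \emph{The first triangle.} Tensor the structure sequence of $\cZ_{n+1}^x$ with $(\cI_{n+1}^y)^\vee$ and push it forward. By \eqref{middle} for $k=n+1$, we obtain
\begin{equation}\label{first}
\cG\to\cO_{A^3}\xrightarrow{u}\cT.
\end{equation}

\medskip
(\textbf{2}) \emph{The second triangle.} We have $\cO_{\cZ^x_{n+1}}\simeq\Psi_*\cO_{A\times N}$ by Lemma \ref{push}, so the projection formula gives
\[\cT\simeq h_*(\id_A\times g)^*\cI_{n+1}^\vee.\]
The normal bundle $q^*T_A$ of $j$ is trivial of rank two, and so $(j_*\cL)^\vee\simeq j_*\cL^{-1}[-2]$. The dual of \eqref{hecke} is therefore a triangle
\[j_*\cL^{-1}[-2]\to\Phi^*(\cI_n^y)^\vee\to(\id_A\times g)^*\cI_{n+1}^\vee.\]
Apply $h_*=\Theta_*\rho_{n*}\Phi_*$ to it. The middle term becomes $\cO_{A^3}$, by $\Phi_*\cO\simeq\cO$ and \eqref{middle} for $k=n$. Setting $\cG':=h_*j_*\cL^{-1}[-2]$, we obtain
\begin{equation}\label{second}
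\cG'\to\cO_{A^3}\to\cT.
\end{equation}

Now $\Phi\circ j=(\Delta\times\id)\circ\phi$ and $\phi_*\cL^{-1}\simeq\cO$, so
\[\cG'[2]\simeq\Theta_*\rho_{n*}\cO_{\Delta\times A^{[n]}}\simeq\Theta_*(\cO_\Delta\boxtimes m_*\cO_{A^{[n]}}).\]
Since $\Theta$ preserves $\Delta\times A$, Lemma \ref{albanese} shows that
\begin{equation}\label{Gprime}
\cH^*(\cG'[2])\simeq\cO_{\Delta\times A}\otimes C_n.
\end{equation}
By (b), the class on $A\times N$ which acts in \eqref{Gprime} is $f^*\sigma_n$, whereas the one which acts on $\cH^*(\cT)$ is $g^*\sigma_{n+1}$. By \eqref{additive} they differ by $q^*\sigma_1$, which is pulled back along $h$ and so acts by zero. Thus the long exact sequence of \eqref{second} is $\sigma$-linear, as is that of \eqref{first}.

\medskip
(\textbf{3}) \emph{Comparison.} By \eqref{Gprime}, the object $\cG'$ lies in degrees $\geq2$. So \eqref{second} shows that $\cT$ lies in degrees $\geq0$ and that $\cH^0(\cT)\simeq\cO_{A^3}$. Hence $\cH^0(u)$ is an endomorphism of $\cO_{A^3}$, that is, a scalar. On global sections it is the restriction map
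\[\Hom(\cI_{n+1}^y,\cO)\to\Hom(\cI_{n+1}^y,\cO_{\cZ_{n+1}^x}).\]
This sends the inclusion $\cI_{n+1}^y\hookrightarrow\cO$ to a map which is non-zero at every point $(x,y,\xi)$ with $x\in\xi$ and $y\notin\xi$. So the scalar is non-zero, $\cH^0(u)$ is an isomorphism, and \eqref{first} shows that $\cG$ also lies in degrees $\geq2$. In those degrees, the connecting maps of the two triangles are $\sigma$-linear isomorphisms
\[\cH^i(\cG)\xleftarrow{\;\sim\;}\cH^{i-1}(\cT)\xrightarrow{\;\sim\;}\cH^i(\cG')\qquad(i\geq2).\]
Together with \eqref{Gprime}, this proves

\begin{thm}\label{family}
For $n>1$, we have $\cH^*(\cG[2])\simeq\cO_{\Delta\times A}\otimes C_n$ as sheaves of graded $\bbC[\sigma]$-modules.\qed
\end{thm}

\section{Generalised Kummer Varieties}\label{genkum}
It remains to restrict to the fibre over zero. Let $\cI$ be the universal ideal sheaf on $A\times K_n$. By flatness, it is the derived restriction of $\cI_{n+1}$.

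\begin{thm}\label{kummer}
For every $n>1$, the functor $F_K:\cD(A)\to\cD(K_n)$ with kernel $\cI$ is a $\bbP^{n-1}$-functor with $H=[-2]$. Its twist
\[P_{F_K}:=\cone(\cone(F_KR_K[-2]\to F_KR_K)\to\id)\]
is a non-standard autoequivalence of $\cD(K_n)$.
\end{thm}

\begin{proof}
Let $\iota:A\times A\to A^3$ be the map $(x,y)\mapsto(x,y,0)$. The base change of the smooth morphism $\rho_{n+1}$ along $\iota$ is the projection $A\times A\times K_n\to A\times A$. So by \eqref{Q}, the kernel of $R_KF_K$ is $\cQ\simeq\iota^*\cG[2]$. As the base change isomorphism is natural, it matches the actions of $\sigma_{n+1}|_{K_n}$ and $\sigma_{n+1}$. By Theorem \ref{family}, the cohomology sheaves of $\cG$ are flat over the third factor of $A^3$, and hence
\[\cH^*(\cQ)\simeq\iota^*\cH^*(\cG[2])\simeq\cO_\Delta\otimes C_n.\]
Lemma \ref{criterion} now gives conditions (i) and (ii) of Definition \ref{Pdef} with $d=n-1$. The right and left adjoints of $F_K$ have kernels $\cI^\vee[2]$ and $\cI^\vee[2n]$, which gives (iii). Thus $F_K$ is a $\bbP^{n-1}$-functor, and $P_{F_K}\in\Aut(\cD(K_n))$ by Theorem \ref{twist}.

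Finally, take $\xi\in K_n$ with skyscraper sheaf $\bbC(\xi)$, and put $\cW:=F_KR_K\bbC(\xi)$. The derived fibre of $\cW$ at $\xi'$ is $\Ext^*_A(\cI_\xi,\cI_{\xi'})[2]$, whose Euler characteristic is $-2(n+1)$ by Riemann--Roch. So $\cW$ is non-zero at the generic point of $K_n$. At that point, $P_{F_K}\bbC(\xi)$ agrees with $\cone(\cW[-2]\to\cW)[1]$. This cone cannot vanish, because a non-zero bounded complex is not isomorphic to its shift by $-2$. Therefore $P_{F_K}\bbC(\xi)$ is supported on all of $K_n$, whereas a standard autoequivalence takes $\bbC(\xi)$ to a shifted skyscraper sheaf.
\end{proof}

\begin{rmk}
The argument of \cite[\S1.4]{Add} shows that $P_{F_K}$ is not a Huybrechts--Thomas twist either. The twist around a $\bbP^n$-object $\cE$ sends $\cE$ to $\cE[-2n]$, while $P_{F_K}F_K\simeq F_K[2-2n]$. If the two twists were isomorphic, then $\Ext^*(F_K\cF,\cE)$ would be $2$-periodic, hence zero, for every $\cF\in\cD(A)$. This would give $R_K\cE=0$, and so $\cE\simeq P_{F_K}\cE\simeq\cE[-2n]$, which is impossible.
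\end{rmk}

\section{Final Remarks}
Theorem \ref{family} also recovers the family version of Krug and Meachan \cite{KM}, which says that
\[\mathsf F:=\pi_{2*}\big((\id_A\times m)^*(-)\otimes\cI_{n+1}\big):\cD(A\times A)\to\cD(A^{[n+1]})\]
is a $\bbP^{n-1}$-functor for $n>1$. The kernel of its monad is the push forward of $\cG[2]$ along the embedding $(x,y,s)\mapsto((x,s),(y,s))$, which takes $\Delta\times A$ to the diagonal of $A\times A$. So Lemma \ref{criterion} applies. Condition (iii) holds because the two Serre functors are $[4]$ and $[2n+2]$.

The same argument proves Addington's theorem \cite[Theorem 2]{Add} for a K3 surface $S$. One replaces $m$ by the map to a point, omits $\theta$ and $\Theta$, and uses $H^*(S^{[k]},\cO)\simeq C_{k+1}$ in place of Lemma \ref{albanese}. Lemma \ref{dual} then holds for $k=1$ as well, since $\cZ_1=\Delta$. The monad for $S^{[n+1]}$ has cohomology $\cO_\Delta\otimes C_{n+1}$ for every $n\geq1$.

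In the abelian case, the calculation uses the hypothesis $n>1$ only in \eqref{middle}. For $n=1$ the map $\rho_1$ is the identity, and the middle term of \eqref{second} acquires a cohomology sheaf in degree one, supported on $\{s=x+y\}$. Over $s=0$ this locus is the graph of $-1$. This agrees with the fact, recalled in the introduction of \cite{KM}, that for the Kummer surface $F_K$ is spherical and its cotwist is a shift of $(-1)^*$.

\end{document}
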